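\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gin}{G_{\text{in}}}
\newcommand{\Gout}{G_{\text{out}}}
\newcommand{\fav}{\text{top}}
\newcommand{\SC}{\text{SC}}

\title{\bf A Short Proof of the Optimal Metric Distortion\\ for Matching on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of matching $n$ agents to $n$ items on a line when only the agents' rankings of the items are known. Filos-Ratsikas, Gkatzelis, Latifian, Rewinski, and Voudouris proved that their OrderMatch algorithm approximates the sum of the $k$ largest agent costs within a factor of $3$, for all $k$ at once, and that this factor is optimal. Their analysis, like the later one of Hastings and Richter, first rewires the computed matching into a canonical form and then bounds the cost of each pair in four separate cases. We give a short, self-contained proof that needs neither stage. It replaces each item by a nearby favorite item, and bounds the resulting cost with one convexity inequality and a telescoping sum.
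\end{abstract}

\section{Introduction}
Algorithms that assign students to schools or tenants to houses usually ask the participants for rankings rather than numbers \citep{GS62,HZ79}. The quality of an assignment, however, depends on the numerical costs behind these rankings. The \emph{distortion} of an algorithm \citep{PR06} measures the price of not knowing them: it is the worst-case ratio between the social cost of the algorithm's output and the optimal social cost.

In \emph{metric matching}, the costs are distances in an unknown metric space. The study of its distortion began with \citet{CFFHT24}. For general metrics, \citet{ACR23} proved a lower bound of $\Omega(\log n)$, and \citet{CHHHR26} recently obtained a randomized upper bound of $O(n^{\log_4 3})$. On the line the answer is known exactly: \citet{FGLRV25} showed that it is $3$, for every \emph{$k$-centrum cost} (the sum of the $k$ largest agent costs).

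Their algorithm, OrderMatch, is easy to describe. It sorts the agents by their favorite items, sorts all items other than certain \emph{outliers}, matches the two lists in order, and hands out the outliers last. Its analysis is much longer. It encodes the output as a permutation graph with several types of edges, removes one type through an iterative reduction that is shown never to decrease the cost, and then bounds the remaining edges in four cases. \citet{HR26} extended the guarantee to arbitrary assignments of the outliers. Their proof has the same two stages: a reduction to a canonical matching, followed by four cases. Can the output of the algorithm be bounded directly?

\subsection{Our Contribution}
We show that it can, and obtain a short proof of the main theorem of \citet{FGLRV25}.

\begin{inftheorem}
\emph{On the line, a single deterministic ordinal matching algorithm has distortion $3$ for every $k$-centrum cost. No ordinal algorithm, deterministic or randomized, guarantees a smaller constant.}
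\end{inftheorem}

The proof starts from the observation that OrderMatch is a shift. If $m$ outliers lie on the left, then the $i$th agent in the algorithm's list receives either the $(i+m)$th item on the line or an outlier. In both cases we route this agent through the $(i+m)$th favorite item, counted from the left with multiplicity. By the triangle inequality, the trips from these favorites to the assigned items cost at most twice the optimum. The new ingredient is Lemma~\ref{lem:shift}, which shows that the trips from the agents to these favorites cost at most the optimum. Its idea is to charge the effect of the shift to the leftmost agent. The charges then telescope to $m$ terms, one for each outlier on the left.

The argument applies to OrderMatch itself, and we prove everything that it uses, including the optimality of the sorted matching and the recovery of the item order. The appendix, which the main theorem does not need, derives the extension of \citet{HR26} by applying the same argument from both ends of the line.

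\subsection{Further Related Work}
The algorithm and the idea of the lower bound are due to \citet{FGLRV25}; a similar lower-bound instance for the total cost appears in \citep{CFFHT24}. We define the outliers by a condition on all agents, following \citet{HR26}. They also recover the item order directly, whereas \citet{FGLRV25} invoke the algorithm of \citet{EF14}. Routing through favorite items is a standard source of the factor $3$. It was used by \citet{AZ21} for matching with known item locations, and it appears in both earlier analyses on the line.

Our two tools are classical. The first expresses the sum of the $k$ largest entries of a vector through a threshold \citep{OT03}. It is a basic fact about weak majorization \citep{MOA11}, and has been used in approximation algorithms \citep{CS19} and in the distortion of committee elections \citep{PS25}. The second is the Monge, or uncrossing, inequality for convex costs on the line.

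\section{Preliminaries}
Let $[n]=\{1,\dots,n\}$. There is a set $A$ of $n$ \emph{agents} and a set $G$ of $n$ \emph{items}. As in \citep{FGLRV25,HR26}, they occupy distinct points of the real line. We identify each with its location and write $d(x,y)=|x-y|$. Every agent $a$ reports a strict ranking $\succ_a$ of $G$ in which $g\succ_a g'$ implies $d(a,g)\le d(a,g')$; ties in distance may be broken arbitrarily. The first item in this ranking is the agent's \emph{favorite}, $\fav(a)$.

For a nonnegative vector $v\in\mathbb R^n$ and $k\in[n]$, let $S_k(v)$ be the sum of the $k$ largest entries of $v$. The \emph{$k$-centrum cost} of a matching (a bijection) $M:A\to G$ is
\[
\SC_k(M)=S_k\big((d(a,M(a)))_{a\in A}\big).
\]
An \emph{ordinal} algorithm sees only the rankings. Its \emph{distortion} for $\SC_k$ is the supremum, over all rankings and all locations consistent with them, of the (expected) cost of its output divided by $\min_M \SC_k(M)$.

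For the analysis, we index the agents and the items from left to right, $a_1<\dots<a_n$ and $g_1<\dots<g_n$, and set
\[
t_i=\fav(a_i), \qquad c_i=d(a_i,g_i).
\]

\subsection{The sorted matching $M^*$}
A \emph{threshold function} is a function $f(z)=\max\{|z|-\rho,\,0\}$ with $\rho\ge0$. It is convex, even, and nondecreasing in $|z|$. These functions let us compare $k$-centrum costs by comparing sums.

\begin{lemma}\label{lem:threshold}
Let $u,v\in\mathbb R^n$ be nonnegative. If $\sum_i f(u_i)\le\sum_i f(v_i)$ for every threshold function $f$, then $S_k(u)\le S_k(v)$ for every $k\in[n]$.
\end{lemma}
\begin{proof}
Let $\rho$ be the $k$th largest entry of $v$. Since $u_i\le\rho+f(u_i)$ and $f\ge 0$, we have
$S_k(u)\le k\rho+\sum_i f(u_i)\le k\rho+\sum_i f(v_i)=S_k(v)$.
\end{proof}

\begin{lemma}[Uncrossing]\label{lem:uncross}
If $f$ is convex, $x\le x'$, and $y\le y'$, then
\[
f(x-y)+f(x'-y')\le f(x-y')+f(x'-y).
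\]
\end{lemma}
\begin{proof}
The two arguments on the left lie between the two on the right, and have the same sum.
\end{proof}

\begin{lemma}\label{lem:opt}
The matching $M^*(a_i)=g_i$ minimizes $\SC_k$ for every $k\in[n]$. Thus the optimal cost is $S_k(c)$.
\end{lemma}
\begin{proof}
Any matching $N$ can be sorted into $M^*$ by repeatedly swapping the items of two consecutive agents whose items are out of order. By Lemma~\ref{lem:uncross}, no such swap increases $\sum_a f(a-N(a))$, for any threshold function $f$. Now apply Lemma~\ref{lem:threshold}.
\end{proof}

\subsection{Structure of the rankings}

\begin{lemma}\label{lem:monotone}
The favorites satisfy $t_1\le\dots\le t_n$.
\end{lemma}
\begin{proof}
If $t_{i+1}<t_i$, then $a_i\ge (t_i+t_{i+1})/2\ge a_{i+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:peaked}
Every prefix of a ranking $\succ_a$ is a set of consecutive items on the line. In particular, $a$ ranks the items $g\ge\fav(a)$ from left to right, and the items $g\le \fav(a)$ from right to left.
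\end{lemma}
\begin{proof}
If $x<y<z$ are items, then $d(a,y)<\max\{d(a,x),d(a,z)\}$. So a prefix that contains $x$ and $z$ also contains $y$.
\end{proof}

\section{The optimal distortion is $3$}
We begin with the lower bound, then describe the algorithm, and finally analyze it.

\subsection{Lower bound for all ordinal algorithms}
We adapt the instances of \citet{FGLRV25} so that no two locations coincide.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $k\in[n]$. The distortion for $\SC_k$ is at least $3$ for every deterministic ordinal algorithm, and at least $3-2/n$ for every randomized one.
\end{theorem}
\begin{proof}
Let all agents report the same ranking $h_1\succ\dots\succ h_n$. Put $h=h_1$ if $k=1$, and $h=h_n$ otherwise. Some agent $a$ receives $h$ with probability $p\le1/n$, and we can take $p=0$ if the algorithm is deterministic. Fix $\varepsilon\in(0,1)$, place $a$ at $-1$, and choose the other locations as follows.
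\begin{itemize}
\item If $k=1$, place $h_1$ at $0$, the items $h_2<\dots<h_n$ in $(2,2+\varepsilon)$, and the other agents in $(1-\varepsilon,1)$.
\item If $k\ge2$, place $h_n$ at $-2-\varepsilon$, the items $h_1<\dots<h_{n-1}$ in $(0,\varepsilon)$, and the other agents in $(-\varepsilon,0)$.
\end{itemize}
Both placements are consistent with the rankings. A matching that gives $h$ to $a$ costs between $1$ and $1+2n\varepsilon$. Any other matching costs at least $3$: for $k=1$ agent $a$ pays at least $3$, and for $k\ge2$ agent $a$ pays at least $1$ while the recipient of $h$ pays at least $2$. The distortion is therefore at least $(3-2p)/(1+2n\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\subsection{The OrderMatch algorithm}

\paragraph{Step 1: Finding the outliers.}
Let $G_+$ be the set of favorite items. For each agent, take the shortest prefix of its ranking that contains $G_+$, and let $\Gin$ be the union of these prefixes. The items of $\Gout=G\setminus\Gin$ are the \emph{outliers}: they are the items that every agent ranks below all of $G_+$. The prefixes are sets of consecutive items (Lemma~\ref{lem:peaked}) and all contain $G_+$. Hence, for some $m\ge0$ and $s\ge1$, where $m$ is unknown to the algorithm,
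\begin{equation}\label{eq:block}
G_+\subseteq\Gin=\{g_{m+1},\dots,g_{m+s}\}.
\end{equation}

\paragraph{Step 2: Sorting $\Gin$.}
Take any agent, and let $r$ be the item of $G_+$ that it ranks lowest. By Lemma~\ref{lem:peaked}, $r$ is the leftmost or the rightmost item of $G_+$. Reflecting the line changes neither rankings nor costs, so we assume that $r$ is the rightmost. Fix an agent $\hat a$ with favorite $r$, and let $B\subseteq\Gin$ be the set of items that at least one agent ranks above $r$. List $B$ in the reverse order of $\succ_{\hat a}$, followed by $\Gin\setminus B$ in the order of $\succ_{\hat a}$.

\begin{lemma}\label{lem:order}
The resulting list is $g_{m+1},\dots,g_{m+s}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:peaked} for $\hat a$, it suffices to show that $B=\{g\in\Gin: g<r\}$. No favorite lies to the right of $r$, so no agent ranks an item $g>r$ above $r$. Conversely, suppose that $g<r$ and $g\notin B$. An agent whose favorite is at most $g$ would rank $g$ above $r$, so $G_+\subseteq(g,r]$. For every agent, the items ranked above $g$ are consecutive and include $r$. Such a set cannot omit an item $t\in(g,r)$: the prefix ending at $g$ contains $g$ and $r$, and hence $t$. Thus every agent ranks all of $G_+$ above $g$, and $g\notin\Gin$.
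\end{proof}

\paragraph{Step 3: Matching.}
Sort the agents as $b_1,\dots,b_n$ by the position of their favorites in this list, breaking ties arbitrarily. Match $b_i$ to the $i$th item of the list for $i\le s$, and match $b_{s+1},\dots,b_n$ to the outliers arbitrarily.

\begin{remark}
\emph{This is the algorithm of \citet{FGLRV25}, although they define $\Gin$ differently. Among the pairs of agents $a,a'$ with favorites $t_1,t_n$, they choose one that maximizes the size of $\{g: g\succ_a t_n\text{ or }g\succ_{a'}t_1\}$. Each such set is contained in our $\Gin$. If $t_1<t_n$, the pair $a_1,a_n$ gives all of $\Gin$. Indeed, an item $g<t_n$ of $\Gin$ is ranked above $t_n$ by some agent (see the proof of Lemma~\ref{lem:order}), and hence by the leftmost one; the items $g>t_1$ are symmetric. If $t_1=t_n$, both descriptions allow every matching.}
\end{remark}

\subsection{Analysis of OrderMatch}

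\begin{theorem}\label{thm:upper}
Every matching $M$ returned by OrderMatch satisfies $\SC_k(M)\le3\,\SC_k(M^*)$ for all $k\in[n]$.
\end{theorem}

The lists $b_1,\dots,b_n$ and $a_1,\dots,a_n$ may differ. However, both are sorted by favorite item (Lemmas~\ref{lem:monotone} and~\ref{lem:order}), so $\fav(b_i)=t_i$ for all $i$. Set $t_j=t_n$ for $j>n$, and define
\[
u_i=d(b_i,t_{i+m})\qquad\text{for } i\in[n].
\]

\begin{lemma}[Shift lemma]\label{lem:shift}
$S_k(u)\le S_k(c)$ for every $k\in[n]$.
\end{lemma}
\begin{proof}
Translate the line so that $a_1=0$, and let $f$ be a threshold function. As $f$ is even, Lemma~\ref{lem:uncross} applied to the leftmost agent and any agent $a$ gives
\begin{equation}\label{eq:key}
f(a-y')\le f(a-y)+f(y')-f(y)\qquad\text{whenever } y\le y'.
\end{equation}
Apply this to $b_i$ and $t_i\le t_{i+m}$, and sum over $i$. The terms $f(b_i-t_i)$ add up to $\sum_a f(a-\fav(a))$, and the differences $f(t_{i+m})-f(t_i)$ telescope:
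\begin{equation}\label{eq:telescope}
\sum_{i=1}^n f(u_i)\le\sum_{i=1}^n f(a_i-t_i)+\sum_{i=1}^m\big(f(t_n)-f(t_i)\big).
\end{equation}
For $i>m$, we have $f(a_i-t_i)\le f(c_i)$ because $t_i$ is the favorite of $a_i$. For $i\le m$, the item $g_i$ is an outlier, and $g_i<t_i$ by \eqref{eq:block}. The agent at $0$ ranks $t_n$ above $g_i$, so $f(t_n)\le f(g_i)$. Applying \eqref{eq:key} to $a_i$ and $g_i<t_i$ now gives
\begin{equation}\label{eq:absorb}
f(a_i-t_i)+f(t_n)-f(t_i)\le f(a_i-g_i)+f(t_n)-f(g_i)\le f(c_i).
\end{equation}
So the right-hand side of \eqref{eq:telescope} is at most $\sum_i f(c_i)$, and Lemma~\ref{lem:threshold} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $M(b_i)=g_j$. Either $j=i+m$, so that $t_{i+m}$ is the favorite of $a_j$, or $g_j$ is an outlier, so that $a_j$ ranks it below $t_{i+m}\in G_+$. Either way $d(a_j,t_{i+m})\le c_j$, and hence
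\begin{equation}\label{eq:route}
d(b_i,g_j)\le d(b_i,t_{i+m})+d(t_{i+m},a_j)+d(a_j,g_j)\le u_i+2c_j .
\end{equation}
Sum \eqref{eq:route} over the $k$ most expensive pairs of $M$. These pairs have distinct indices $i$ and distinct indices $j$, so by Lemma~\ref{lem:shift},
\[
\SC_k(M)\le S_k(u)+2S_k(c)\le 3S_k(c)=3\,\SC_k(M^*).\qedhere
\]
\end{proof}

Since $M^*$ is optimal (Lemma~\ref{lem:opt}), Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Informal Theorem~1.

\section{Conclusion and Future Directions}
The distortion of OrderMatch splits as $1+2$. Moving the agents to the shifted favorites costs at most the optimum, and moving on to the assigned items costs at most twice the optimum. One uncrossing inequality proves both the first bound and the optimality of the sorted matching.

The triangle inequality \eqref{eq:route} does not depend on the geometry of the line, but the shift lemma does. It would be interesting to know whether it has an analogue in other simple spaces, such as the circle or trees with few leaves. For trees in general, the lower bound of \citet{ACR23} rules out constant distortion.

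\begin{thebibliography}{99}

\bibitem[Anari et~al.(2023)]{ACR23}
N.~Anari, M.~Charikar, and P.~Ramakrishnan.
Distortion in metric matching with ordinal preferences.
In \emph{EC}, 2023. arXiv:2305.12119.

\bibitem[Anshelevich and Zhu(2021)]{AZ21}
E.~Anshelevich and W.~Zhu.
Ordinal approximation for social choice, matching, and facility location problems given candidate positions.
\emph{ACM Transactions on Economics and Computation}, 9(2), 2021. arXiv:1805.03103.

\bibitem[Caragiannis et~al.(2024)]{CFFHT24}
I.~Caragiannis, A.~Filos-Ratsikas, S.~K.~S. Frederiksen, K.~A. Hansen, and Z.~Tan.
Truthful facility assignment with resource augmentation: An exact analysis of serial dictatorship.
\emph{Mathematical Programming}, 203, 2024. Conference version in 2016.

\bibitem[Chakrabarty and Swamy(2019)]{CS19}
D.~Chakrabarty and C.~Swamy.
Approximation algorithms for minimum norm and ordered optimization problems.
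In \emph{STOC}, 2019.

\bibitem[Charikar et~al.(2026)]{CHHHR26}
M.~Charikar, A.~Haqi, J.~Hastings, Y.~Huang, and P.~Ramakrishnan.
Sublinear metric distortion for matching.
arXiv:2611.05777, 2026.

\bibitem[Elkind and Faliszewski(2014)]{EF14}
E.~Elkind and P.~Faliszewski.
Recognizing 1-Euclidean preferences: An alternative approach.
In \emph{SAGT}, 2014.

\bibitem[Filos-Ratsikas et~al.(2025)]{FGLRV25}
A.~Filos-Ratsikas, V.~Gkatzelis, M.~Latifian, E.~Rewinski, and A.~A. Voudouris.
Optimal metric distortion for matching on the line.
In \emph{IJCAI}, pages 3857--3865, 2025. arXiv:2502.00149.

\bibitem[Gale and Shapley(1962)]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[Hastings and Richter(2026)]{HR26}
J.~Hastings and M.~Richter.
Optimal metric distortion for learning-augmented matching on the line.
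arXiv:2607.09038, 2026.

\bibitem[Hylland and Zeckhauser(1979)]{HZ79}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
\emph{Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem[Marshall et~al.(2011)]{MOA11}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold.
\emph{Inequalities: Theory of Majorization and Its Applications}.
Springer, second edition, 2011.

\bibitem[Ogryczak and Tamir(2003)]{OT03}
W.~Ogryczak and A.~Tamir.
Minimizing the sum of the $k$ largest functions in linear time.
\emph{Information Processing Letters}, 85(3):117--122, 2003.

\bibitem[Procaccia and Rosenschein(2006)]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents}, 2006.

\bibitem[Pulyassary and Swamy(2025)]{PS25}
H.~Pulyassary and C.~Swamy.
Constant-factor distortion mechanisms for $k$-committee election.
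In \emph{AAAI}, 2025. arXiv:2501.19148.

\end{thebibliography}

\appendix
\section{Assigning the outliers to arbitrary agents}

\begin{theorem}[\citealp{HR26}]
Let $M$ give the outliers to arbitrary agents, and match the remaining agents, sorted by favorite with arbitrary tie-breaking, to $g_{m+1},\dots,g_{m+s}$ in order. Then $\SC_k(M)\le3\,\SC_k(M^*)$ for all $k\in[n]$.
\end{theorem}
\begin{proof}
Sort all agents by favorite as $b_1,\dots,b_n$, so that the items of $\Gin$ are handed out from left to right along this list. Choose $q\in\{0,\dots,n\}$ such that exactly $m$ of $b_1,\dots,b_q$ receive outliers. If $b_i$ receives $g_j\in\Gin$, let $z_i=t_j$. If $b_i$ receives an outlier, let $z_i=t_n$ for $i\le q$, and $z_i=t_1$ for $i>q$. As in \eqref{eq:route}, $M(b_i)=g_j$ implies $d(b_i,g_j)\le d(b_i,z_i)+2c_j$. By Lemma~\ref{lem:threshold}, it therefore suffices to show that $\sum_i f(b_i-z_i)\le\sum_i f(c_i)$ for every threshold function $f$.

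If $b_i$ receives $g_j\in\Gin$ and $e$ earlier agents receive outliers, then $j=i+m-e$. Hence $z_i\ge t_i$ for $i\le q$, and $z_i\le t_i$ for $i>q$. Moreover, $z_1,\dots,z_q$ consist of $t_{m+1},\dots,t_q$ and $m$ copies of $t_n$. Taking $a_1=0$ and using \eqref{eq:key} and then \eqref{eq:absorb}, we get
\[
\sum_{i\le q}\big(f(b_i-z_i)-f(b_i-t_i)\big)\le\sum_{i\le m}\big(f(t_n)-f(t_i)\big)\le\sum_{i\le m}\big(f(c_i)-f(a_i-t_i)\big).
\]
The agents after $b_q$ receive $n-m-s$ outliers, which is the number of outliers to the right of $\Gin$. So the mirror image of this argument, with the origin at $a_n$, gives
\[
\sum_{i>q}\big(f(b_i-z_i)-f(b_i-t_i)\big)\le\sum_{i>m+s}\big(f(c_i)-f(a_i-t_i)\big).
\]
Add the two bounds. The claim follows from $\sum_i f(b_i-t_i)=\sum_i f(a_i-t_i)$, together with $f(a_i-t_i)\le f(c_i)$ for $m<i\le m+s$.
\end{proof}

\end{document}
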